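\documentclass{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath, amssymb, cite, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bx}{{\mathbf x}}

\title{A short proof that spheres shatter three points in thin subsets of $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spheres of radius $t$ with centers in a compact set $E\subset\R^d$ form a family of classifiers on $E$. For $d\geq 3$, Iosevich, Magyar, A.~McDonald and B.~McDonald showed that this family has VC-dimension at least $3$ for an interval of radii, once the Hausdorff dimension of $E$ exceeds an explicit number $s_d\in(d-\frac14,d)$.

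We give a short, self-contained proof, which also lowers the threshold to $\frac{d+2}{2}$. The three points are chosen at random near a random sphere, and the analysis reduces to one standard $L^2$ estimate for spherical averages. The same threshold follows for equilateral $4$-cycles.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a simple proof of the main theorem of \cite{IMMM25}, a lower bound for the Vapnik-Chervonenkis dimension of spheres in sets of large Hausdorff dimension. We first fix the terminology.

\begin{definition}
A family $\cH$ of $\{0,1\}$-valued functions on a set $X$ \emph{shatters} a finite set $C\subset X$ if each subset of $C$ has the form $\{x\in C:h(x)=1\}$ with $h\in\cH$. The \emph{VC-dimension} of $\cH$ is the supremum of the sizes of the sets it shatters.
\end{definition}

For $E\subset\R^d$ and $t>0$, put
\[
\cH_t^d(E)=\{h_y:y\in E\},
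\]
where $h_y$ is the indicator function of $\{x\in E:|x-y|=t\}$. This family shatters a single point exactly when $t$ is a distance between points of $E$, so the subject begins with the distance problem of Falconer \cite{Falc85}. Mattila and Sj\"olin \cite{MS99} proved that the distances in a compact set $E$ include an interval if $\dim E>\frac{d+1}{2}$, where $\dim$ is Hausdorff dimension. Shattering three points requires a configuration with several cycles and with prescribed non-edges. Iosevich, Magyar, A.~McDonald and B.~McDonald \cite[Theorem 1.3]{IMMM25} found this configuration, for an interval of $t$, when $d\geq3$ and
\[
\dim E>s_d:=\frac{29d+2-\sqrt{81d^2+116d-156}}{20}.
\]
We prove their theorem in the following stronger form.

\begin{theorem}\label{main}
Suppose that $d\geq 3$ and that $E\subset\R^d$ is a compact set with $\dim E>\frac{d+2}{2}$. Then $\cH_t^d(E)$ has VC-dimension at least $3$ for every $t$ in some non-empty open interval $I\subset(0,\infty)$.
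\end{theorem}

\begin{remark}
Since $81d^2+116d-156<(9d+7)^2$, we have $s_d>d-\frac14>\frac{d+2}{2}$ for all $d\geq 3$. So Theorem \ref{main} contains the result of \cite{IMMM25}. In $\R^3$ the threshold drops from $2.93\ldots$ to $\frac52$. As observed in \cite{IMMM25}, a construction of Maga \cite{Maga} rules out any such theorem in the plane.
\end{remark}

\begin{remark}
The question was first studied over finite fields \cite{FIMW}. In that setting, McDonald Bakas, Diallo and A.~McDonald \cite{MDM26} recently showed, among other results, that three points are shattered if $d\geq 3$ and $E\subset\mathbb F_q^d$ has more than $Cq^{(d+2)/2}$ elements. In $\R^d$, A.~McDonald \cite{M26} applies extremal graph theory to cycles and VC-dimension, under the additional hypothesis that $E$ is Ahlfors-David regular.
\end{remark}

A shattered triple and its centers always contain a $4$-cycle, which gives a second result.

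\begin{corollary}\label{cycle}
Under the hypotheses of Theorem \ref{main}, for each $t\in I$ there are four distinct points $x,y,z,w\in E$ with $|x-y|=|y-z|=|z-w|=|w-x|=t$.
\end{corollary}

\begin{remark}
For general compact sets, the earlier thresholds were $\frac{d+3}{2}$ for $d\geq4$, due to Greenleaf, Iosevich and Pramanik \cite{GIP17}, and about $2.887$ for $d=3$ \cite{IMMM25}. The exponent $\frac{d+2}{2}$ was obtained for cycles over finite fields by Iosevich, Jardine and B.~McDonald \cite{IJM21}.
\end{remark}

The proof in \cite{IMMM25} bounds a seven-point configuration integral from both sides, using Fourier decay for intersections of spheres and interpolation. It then passes to a limit measure and excludes degenerate configurations case by case. Here that integral is never estimated. We choose three random neighbors of a random point, at distance $t$ up to an error $2^{-n}$. We then show that, as a rule, each subset of the three has a common neighbor whose distances to the remaining points differ from $t$ by at least $\delta$. Since $\delta$ does not depend on $n$, compactness of $E$ finishes the proof. One computation covers all the subsets.

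Several ingredients are borrowed. The plan of starting from a star and discarding the stars with a bad set of leaves comes from finite fields, where it was used by Ascoli et al.\ \cite{Ascoli} and in \cite{MDM26}. Lemma \ref{lower} is the basic inequality of dependent random choice; see \cite{FS11}. Control of the $4$-cycle by telescoping over scales is also central in \cite{IMMM25}, following \cite{IM20}, although we smooth the sphere rather than the measure. Section \ref{edge} is standard, and is proved in full for completeness. The steps which appear to be new are Lemmas \ref{codegree} and \ref{upper}, which together produce the uniform gap $\delta$.

\subsection{Notation and conventions}
Let $E$ be as in Theorem \ref{main}. Fix $s$ with $\frac{d+2}{2}<s<\min(\dim E,\frac{d+3}{2})$, and put
\[
\gamma=s-\frac{d+1}{2}\in\left(\frac12,1\right).
\]
Let $\sigma_t$ be the unnormalized surface measure on $\{u\in\R^d:|u|=t\}$, and write $\widehat\nu(\xi)=\int e^{-2\pi ix\cdot\xi}\,d\nu(x)$. We quote two textbook facts \cite[Theorem 2.7 and Chapter 3]{Mattila}. The first is Frostman's lemma: since $s<\dim E$, there is a Borel probability measure $\mu$ on $E$ with
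\begin{equation}\label{frostman}
\mu(B(x,r))\lesssim r^s\qquad(x\in\R^d,\ r>0).
\end{equation}
The second is the decay estimate
\begin{equation}\label{decay}
|\widehat{\sigma_t}(\xi)|\lesssim(1+|\xi|)^{-\frac{d-1}{2}}.
\end{equation}
Fix a smooth radial function $\varphi\geq0$ of integral $1$, supported in the unit ball, and let $\varphi_n(x)=2^{nd}\varphi(2^nx)$ for integers $n\geq0$. Implicit constants depend only on $d,s,\mu,\varphi$ and $t$, and are uniform for $t$ in compact subsets of $(0,\infty)$. We write $\mu^2=\mu\times\mu$, and $\|\cdot\|$ for the operator norm on $L^2(\mu)$.

\section{The configuration integral of a single edge}\label{edge}

For $t>0$, define
\[
K_n(x,y)=\sigma_t*\varphi_n(x-y),\qquad T_nf(x)=\int K_n(x,y)f(y)\,d\mu(y),\qquad g_n=T_n1.
\]
We think of $K_n$ as a weighted graph on $E$ with degree function $g_n$. The kernel $K_n$ is continuous and symmetric. Since $\sigma_t(B(x,r))\lesssim r^{d-1}$, it satisfies
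\begin{equation}\label{kernel}
0\leq K_n\lesssim 2^n,\qquad K_n(x,y)=0\ \text{ unless }\ \big||x-y|-t\big|\leq2^{-n}.
\end{equation}

The next lemma is our only use of the Fourier transform. It is a form of the $L^2(\mu)$ bound of Bennett, Iosevich and Taylor \cite{BIT16}, and \eqref{ball} goes back to Strichartz \cite{Str90}.

\begin{lemma}\label{operator}
We have $\|T_{n+1}-T_n\|\lesssim2^{-\gamma n}$. In particular, $\|g_n\|_{L^2(\mu)}\lesssim 1$, and $g_n$ converges in $L^2(\mu)$ to a function $g\geq0$.
\end{lemma}

\begin{proof}
Let $\|f\|_{L^2(\mu)}=1$ and $R\geq1$, and let $\chi$ be the indicator function of $B(0,r)$, where $r=\frac1{6R}$. By Cauchy-Schwarz and \eqref{frostman},
\[
\int|\chi*(f\mu)|^2\,dx\leq\int\mu(B(x,r))\int_{B(x,r)}|f|^2\,d\mu\,dx\lesssim r^{s+d}.
\]
For $|\xi|\leq R$ we have $\widehat\chi(\xi)=\int_{B(0,r)}\cos(2\pi x\cdot\xi)\,dx\gtrsim r^d$, so Plancherel's theorem gives
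\begin{equation}\label{ball}
\int_{|\xi|\leq R}|\widehat{f\mu}(\xi)|^2\,d\xi\lesssim R^{d-s}.
\end{equation}
By Fourier inversion,
\[
\langle(T_{n+1}-T_n)f,f\rangle_{L^2(\mu)}=\int\widehat{\sigma_t}(\xi)\big(\widehat\varphi(2^{-n-1}\xi)-\widehat\varphi(2^{-n}\xi)\big)|\widehat{f\mu}(\xi)|^2\,d\xi.
\]
The middle factor is $O(\min(1,2^{-n}|\xi|))$, because $\widehat\varphi$ is bounded and Lipschitz. Split the integral into the unit ball and the shells $2^{j-1}<|\xi|\leq2^j$, $j\geq 1$. By \eqref{decay} and \eqref{ball}, its absolute value is
\[
\lesssim\sum_{j\geq0}2^{-j\frac{d-1}{2}}\min(1,2^{j-n})\,2^{j(d-s)}=\sum_{j\geq0}2^{-\gamma j}\min(1,2^{j-n})\lesssim2^{-\gamma n},
\]
since $0<\gamma<1$. As $T_{n+1}-T_n$ is self-adjoint, this bounds its norm. Summing in $n$ gives the claims about $g_n$.
\end{proof}

The interval $I$ comes from the argument of Mattila and Sj\"olin \cite{MS99}.

\begin{lemma}\label{interval}
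There is a non-empty open interval $I\subset(0,\infty)$ such that, for each $t\in I$, we have $\int g\,d\mu>0$ and
\begin{equation}\label{annulus}
\mu^2\big\{(x,y):\big||x-y|-t\big|<\delta\big\}\lesssim\delta\qquad(0<\delta<t/2).
\end{equation}
\end{lemma}

\begin{proof}
The integrals $\int K_n\,d\mu^2=\int g_n\,d\mu$ are continuous functions of $t>0$. By Lemma \ref{operator} they converge locally uniformly to $m(t):=\int g\,d\mu$, so $m$ is continuous. For $0<a<b$, polar coordinates give
\[
\int_a^bK_n(x,y)\,dt=\int_{a<|u|<b}\varphi_n(x-y-u)\,du.
\]
If $a<|x-y|<b$, this equals $1$ for large $n$. Hence, by Fatou's lemma,
\[
\mu^2\{(x,y):a<|x-y|<b\}\leq\int_a^bm(t)\,dt.
\]
Since $m$ is locally bounded, \eqref{annulus} follows. Since $\mu$ has no atoms, the left side is positive for some $a$ and $b$. So the continuous function $m$ is positive on some open interval $I$.
\end{proof}

\section{A bound for the $4$-cycle}

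The common neighbors of two points $y$ and $z$ have total weight
\[
P_n(y,z)=\int K_n(y,x)K_n(x,z)\,d\mu(x).
\]
Thus $\int P_n^2\,d\mu^2$ is the configuration integral of the $4$-cycle. The following lemma is the one place where we need $\gamma>\frac12$, that is, $s>\frac{d+2}{2}$.

\begin{lemma}\label{codegree}
The function $\Phi=1+\sup_nP_n^2$ belongs to $L^1(\mu^2)$.
\end{lemma}

\begin{proof}
By \eqref{kernel} and Lemma \ref{operator}, $\int K_n^2\,d\mu^2\lesssim2^n\int g_n\,d\mu\lesssim2^n$. With $D_n=T_{n+1}-T_n$, we have
\[
P_{n+1}(y,z)-P_n(y,z)=D_n[K_{n+1}(\cdot,z)](y)+D_n[K_n(y,\cdot)](z).
\]
Apply Lemma \ref{operator} to the first term for fixed $z$ and to the second for fixed $y$, and then integrate in the remaining variable. This gives
\[
\|P_{n+1}-P_n\|_{L^2(\mu^2)}\leq\|D_n\|\left(\|K_{n+1}\|_{L^2(\mu^2)}+\|K_n\|_{L^2(\mu^2)}\right)\lesssim2^{(\frac12-\gamma)n}.
\]
These bounds are summable, so $\sup_nP_n\leq P_0+\sum_n|P_{n+1}-P_n|$ lies in $L^2(\mu^2)$.
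\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cycle}}

\subsection{Initial reduction}
Fix $t\in I$. For $0<\delta<t/2$, let $a_\delta(x,y)$ be the indicator function of the set in \eqref{annulus}. For $J\subset\{1,2,3\}$ and $\bx=(x_1,x_2,x_3)\in E^3$, define
\[
W_J(\bx)=\int\prod_{j\in J}K_n(x_j,z)\,d\mu(z),\qquad
B_J(\bx)=\sum_{k\notin J}\int a_\delta(x_k,z)\prod_{j\in J}K_n(x_j,z)\,d\mu(z).
\]
Empty products are $1$ and empty sums are $0$, and we suppress the dependence on $n$ and $\delta$. Here $W_J$ is the weight of the centers whose spheres pass close to every $x_j$ with $j\in J$. The quantity $B_J$ bounds the weight of the bad centers among them, whose spheres also pass within $\delta$ of one of the other points.

\begin{lemma}\label{reduction}
Suppose there is a fixed $\delta\in(0,t/2)$ such that, for all large $n$, some $\bx\in E^3$ satisfies $B_J(\bx)<W_J(\bx)$ for all eight sets $J$. Then $\cH_t^d(E)$ shatters three points of $E$.
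\end{lemma}

\begin{proof}
Take such $n$ and $\bx$. For each $J$, the function
\[
z\mapsto\Big(1-\sum_{k\notin J}a_\delta(x_k,z)\Big)\prod_{j\in J}K_n(x_j,z)
\]
has positive integral with respect to $\mu$, so it is positive at some $y_J\in E$. By \eqref{kernel} and the definition of $a_\delta$,
\[
\big||x_j-y_J|-t\big|\leq2^{-n}\quad(j\in J),\qquad\big||x_k-y_J|-t\big|\geq\delta\quad(k\notin J).
\]
Since $E$ is compact, the eleven points $x_i,y_J$ converge in $E$ along a subsequence $n\to\infty$. The limit points satisfy
\begin{equation}\label{shatter}
|x_i-y_J|=t\quad\Longleftrightarrow\quad i\in J.
\end{equation}
Taking $J$ to be a singleton shows that $x_1,x_2,x_3$ are distinct, and \eqref{shatter} says that they are shattered.
\end{proof}

We look for $\bx$ among the triples of neighbors of a random point $y$. Define measures $\nu_y$ on $E$ and $\lambda_n$ on $E^3$ by
\[
d\nu_y(x)=\frac{K_n(x,y)}{1+g_n(y)}\,d\mu(x),\qquad\lambda_n=\int\nu_y\times\nu_y\times\nu_y\,d\mu(y).
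\]
The denominator is chosen so that
\begin{equation}\label{nu}
\nu_y(E)\leq1\qquad\text{and}\qquad d\nu_y(x)\leq K_n(x,y)\,d\mu(x).
\end{equation}
It remains to bound $B_J$ from above and $W_J$ from below, outside sets of small $\lambda_n$-measure.

\subsection{The upper bound}

\begin{lemma}\label{upper}
For every $J$, we have $\sup_n\int B_J\,d\lambda_n\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Since $B_{\{1,2,3\}}=0$, we may assume $|J|\leq2$, so that $P_n^{|J|}\leq\Phi$. Put
\[
q(y,z)=\int a_\delta(x,z)\,d\nu_y(x)\in[0,1].
\]
By \eqref{nu}, Cauchy-Schwarz, Lemma \ref{operator} and \eqref{annulus},
\[
\int q\,d\mu^2\leq\iint a_\delta(x,z)g_n(x)\,d\mu(x)\,d\mu(z)\leq\|a_\delta\|_{L^2(\mu^2)}\|g_n\|_{L^2(\mu)}\lesssim\delta^{1/2}.
\]
In the term of $\int B_J\,d\lambda_n$ indexed by $k$, fix $y$ and $z$ and integrate first in $x_1,x_2,x_3$. The variable $x_k$ contributes $q(y,z)$. By \eqref{nu}, each $x_j$ with $j\in J$ contributes at most $P_n(y,z)$, and any other variable contributes at most $1$. Therefore
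\[
\int B_J\,d\lambda_n\leq3\int P_n^{|J|}q\,d\mu^2\leq3\int\Phi q\,d\mu^2\lesssim\delta^{1/4}+\int_{\Phi>\delta^{-1/4}}\Phi\,d\mu^2.
\]
In the last step we used $\int q\,d\mu^2\lesssim\delta^{1/2}$ where $\Phi\leq\delta^{-1/4}$, and $q\leq1$ elsewhere. The right side does not depend on $n$, and it tends to $0$ with $\delta$ by Lemma \ref{codegree}.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lower}
For every $J$, every $n$ and every $0<\eta<1$, we have $\lambda_n\{W_J\leq\eta\}\leq\eta$.
\end{lemma}

\begin{proof}
Since $W_\varnothing=1$, we may assume $J\neq\varnothing$. The function $W_J$ depends only on $(x_j)_{j\in J}$. Integrating out the other variables and using \eqref{nu}, we get
\[
\lambda_n\{W_J\leq\eta\}\leq\int_{W_J\leq\eta}\Big(\int\prod_{j\in J}K_n(x_j,y)\,d\mu(y)\Big)\prod_{j\in J}d\mu(x_j)=\int_{W_J\leq\eta}W_J\prod_{j\in J}d\mu(x_j)\leq\eta.\qedhere
\]
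\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I$ be as in Lemma \ref{interval}, and let $t\in I$. We have $g_n\to g$ in $L^2(\mu)$, and $u\mapsto(\frac{u}{1+u})^3$ is Lipschitz on $[0,\infty)$. Hence
\[
\lambda_n(E^3)=\int\Big(\frac{g_n}{1+g_n}\Big)^3d\mu\longrightarrow\int\Big(\frac{g}{1+g}\Big)^3d\mu.
\]
The limit is positive because $\int g\,d\mu>0$. Choose $\eta\in(0,1)$ with $\lambda_n(E^3)>16\eta$ for all large $n$. By Lemma \ref{upper}, choose $\delta$ so that $\int B_J\,d\lambda_n\leq\eta^2$ for all $n$ and $J$. By Markov's inequality and Lemma \ref{lower}, each of the sixteen sets
\[
\{B_J\geq\eta\},\quad\{W_J\leq\eta\}\qquad(J\subset\{1,2,3\})
\]
has $\lambda_n$-measure at most $\eta$. For large $n$ they therefore fail to cover $E^3$, and some $\bx\in E^3$ satisfies $B_J(\bx)<\eta<W_J(\bx)$ for every $J$. Lemma \ref{reduction} completes the proof.
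\end{proof}

\begin{proof}[Proof of Corollary \ref{cycle}]
With points as in \eqref{shatter}, the cycle $x_1,y_{\{1,2\}},x_2,y_{\{1,2,3\}}$ has all four sides of length $t>0$, so consecutive vertices are distinct. Also $x_1\neq x_2$, and $y_{\{1,2\}}\neq y_{\{1,2,3\}}$ because only the latter is at distance $t$ from $x_3$.
\end{proof}

\end{document}
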